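\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dT}{d_{\mathcal T}}
\newcommand{\tS}{\widetilde\Sigma}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Parallel stretch lines with arbitrary supports and directions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Th\'eret proved that two cylindrical stretch lines with chain-recurrent supports are parallel exactly when their directions agree. We determine all pairs of parallel stretch lines in the Teichm\"uller space of a closed surface, with no assumption on supports or directions. Lines with the same direction are always parallel. The converse fails in general, and the exact criterion involves the twisting numbers of the horocyclic lamination.
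\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus at least two, and let $\mathcal S$ be the set of isotopy classes of essential simple closed curves on $\Sigma$. The Teichm\"uller space $\mathcal T(\Sigma)$ carries Thurston's asymmetric metric
$$
\dT(g,h)=\log\sup_{\alpha\in\mathcal S}\frac{\ell_h(\alpha)}{\ell_g(\alpha)} .
$$

A stretch line $t\mapsto h_t$ is a geodesic for this metric, which we always parametrize positively and by arc length. It is specified by a complete geodesic lamination $\mu$, its \textbf{support}, and by a measured lamination $\lambda$ transverse to $\mu$, its \textbf{horocyclic lamination} at time $0$. Moving the origin of time multiplies $\lambda$ by a positive number. The projective class of $\lambda$ is the \textbf{direction} of the line, and it is the limit of the line in Thurston's boundary \cite{pap}.

Two lines $t\mapsto g_t$ and $t\mapsto h_t$ are \textbf{parallel} if their origins can be chosen so that $\dT(g_t,h_t)$ and $\dT(h_t,g_t)$ are bounded for $t\ge0$. They \textbf{diverge} if both distances tend to infinity. Th\'eret \cite{the} studied \textbf{cylindrical} lines, those for which $\lambda$ is a weighted multicurve. He proved that two such lines, with chain-recurrent supports, are parallel if and only if their directions coincide; see also the survey \cite{pap2}. Our purpose is to decide parallelism for every pair of stretch lines.

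The answer uses two numbers attached to a measured lamination $\lambda$ and a curve $\alpha\in\mathcal S$. The first is the \textbf{weight} $\omega_\lambda(\alpha)$ of $\alpha$ in $\lambda$, which is zero unless $\alpha$ is a closed leaf. For the second, fix a reference hyperbolic metric and a lift $\tilde\alpha$ of the geodesic $\alpha$. For each lifted leaf of $\lambda$ crossing $\tilde\alpha$, divide the length of its orthogonal projection to $\tilde\alpha$ by the length of $\alpha$. The supremum of these ratios is the \textbf{twisting number} $\tau_\lambda(\alpha)$, as in \cite{min}. It is zero if no leaf crosses $\tilde\alpha$. None of our statements depends on the reference metric.

\begin{theoA}
Two stretch lines with horocyclic laminations $\lambda$ and $\lambda'$ are parallel if and only if there are constants $c,C>0$ such that, for every $\alpha\in\mathcal S$, we have $c\,\omega_{\lambda'}(\alpha)=\omega_\lambda(\alpha)$ and
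$$
\big|\,i(\alpha,c\lambda')-i(\alpha,\lambda)\,\big|\ \le\ C\ \frac{\min\{i(\alpha,c\lambda'),\,i(\alpha,\lambda)\}}{\log\big(2+\tau_\lambda(\alpha)\big)} .
$$
In particular, any two stretch lines with the same direction are parallel.
\end{theoA}

Call a minimal component $\lambda_j$ of $\lambda$ \textbf{rigid} if it is a closed curve, or if $\tau_{\lambda_j}$ is unbounded on $\mathcal S$. The following special case contains Th\'eret's theorem.

\begin{theoB}
Suppose that the minimal components of $\lambda=\lambda_1+\dots+\lambda_k$ are uniquely ergodic, closed curves being allowed. Two stretch lines with horocyclic laminations $\lambda$ and $\lambda'$ are parallel if and only if $\lambda'=c_1\lambda_1+\dots+c_k\lambda_k$, where all $c_j$ are positive and the coefficients of the rigid components are equal.
\end{theoB}

It follows that in every genus there are parallel stretch lines with distinct limits in Thurston's boundary. There are also non-parallel lines which diverge for no choice of origins. By \cite{the}, neither phenomenon occurs for cylindrical lines.

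Say that $\lambda$ and $\lambda'$ are \textbf{equivalent} if $L^{-1}\lambda\le\lambda'\le L\lambda$ as transverse measures, for some $L\geq1$. For such laminations we compute the distance between the two lines up to a bounded error. Define the \textbf{width} $w_\lambda(\alpha)$ and a model length $E(\alpha,\lambda)$ by
$$
w_\lambda(\alpha)=\omega_\lambda(\alpha)+\tau_\lambda(\alpha)\,i(\alpha,\lambda),
\qquad
E(\alpha,\lambda)=\min\big\{1,\ i(\alpha,\lambda)+e^{-w_\lambda(\alpha)/2}\big\}.
$$

\begin{theoC}
Let $t\mapsto g_t$ and $t\mapsto h_t$ be stretch lines with equivalent horocyclic laminations $\lambda$ and $\lambda'$. Then, uniformly for $t\ge0$,
$$
\dT(g_t,h_t)=\log\sup_{\alpha\in\mathcal S}\frac{E(\alpha,e^t\lambda')}{E(\alpha,e^t\lambda)}+O(1).
$$
\end{theoC}

We also determine, for arbitrary lines, when just one of the two distances is bounded (Theorem \ref{th:one}).

For the Teichm\"uller metric, two rays stay at bounded distance exactly when their vertical foliations are equivalent. This is the outcome of work of Masur \cite{mas}, Ivanov \cite{iva} and Lenzhen and Masur \cite{lm}. For Thurston's metric, the necessity of equivalence follows from \cite{pap} and from Walsh's work \cite{wal}. The length asymptotics of \cite{the2} give divergence when the directions are topologically distinct. Theorem A identifies the remaining obstruction and shows that there is no other.

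The role of twisting in making curves short along Thurston geodesics was studied in \cite{lrt,dlrt}. In particular, \cite[Theorem 3.1]{dlrt} estimates the minimal length of a curve. Here we need its length at every time, with the exact exponent (Proposition \ref{pr:short}). Our proof of that estimate extends the computation in a cylinder made in \cite{the}. Paths made of geodesic and horocyclic pieces are used as in \cite{pap,the2}, and Lemma \ref{le:source} rests on the description of thin parts in \cite{cr,crs}.

\section{Preliminaries}

We write $u\lesssim v$ if $u\le Cv$, and $u\asymp v$ if $u\lesssim v\lesssim u$. Unless stated otherwise, constants may depend on the lines under consideration, but not on time or on curves. We put $\hat\ell=\min\{1,\ell\}$.

\subsection{Stretch lines and the dual tree}

We recall Thurston's construction \cite{thu}. Let $\mu$ be a complete geodesic lamination on a hyperbolic surface $X_1$. Each complementary ideal triangle consists of three \textbf{spikes}, foliated by horocyclic arcs, and a \textbf{central region} bounded by three such arcs of length one. There are $6|\chi(\Sigma)|$ spikes. The arcs extend across $\mu$ to the horocyclic foliation, whose transverse measure is arc length along $\mu$. The associated measured lamination is $\lambda$.

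For $s=e^t\ge1$, let $X_s$ be the point of the stretch line at time $t$. Its horocyclic lamination is $s\lambda$. The stretch map $X_1\to X_s$ is an $s$-Lipschitz homeomorphism. It preserves $\mu$ and the foliation, is isometric on central regions, and multiplies lengths along $\mu$ by $s$. We use it to regard all the $X_s$ as metrics on one surface. We write $\ell_s$ for lengths of closed geodesics in $X_s$, $\rho_s$ for distance in the universal cover $\tS$, and $|\sigma|_s$ for the length of a path $\sigma$. By \cite{pap},
\begin{equation}\label{eq:limit}
\lim_{s\to\infty}\ell_s(\alpha)/s=i(\alpha,\lambda)\qquad(\alpha\in\mathcal S).
\end{equation}

Let $\Gamma=\pi_1(\Sigma)$. Collapsing the leaves of the lifted foliation and the central regions gives a continuous equivariant surjection $f:\tS\to T$ onto the $\mathbb R$-tree dual to $\lambda$. We denote distance in $T$ by $|p-q|$. A \textbf{triangle} will mean the closure of a component of $\tS\setminus\tilde\mu$. It \textbf{separates} two sets if they lie in distinct components of the complement of its interior. We use the following standard facts; see \cite{thu} and \cite[Chapter 11]{kap}.

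\begin{enumerate}
\item[(F1)] We have $s|f(x)-f(y)|\le\rho_s(x,y)\le s\rho_1(x,y)$, with equalities if $x$ and $y$ lie on one leaf of $\tilde\mu$.

\item[(F2)] The image of a triangle $\Delta$ is a tripod with three infinite legs, one for each spike. Its vertex $b_\Delta$ is the image of the central region. The horocyclic arc of $\Delta$ over $p$ has $\rho_s$-length $e^{-s|p-b_\Delta|}$. The points $b_\Delta$ are exactly the branch points of $T$.

\item[(F3)] Each fibre of $f$ is path connected and meets each leaf of $\tilde\mu$ at most once. The fibre over a branch point is a locally finite union of central regions and \textbf{edges}. One edge leaves each corner of a central region. It either ends at another corner, possibly at once, or is a proper ray. The length of an arc in a leaf of the foliation is the sum of the lengths of its horocyclic pieces. Hence, if $x,y\in\tilde\mu$ and $f(x)=f(y)=p$, then
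$$
\rho_s(x,y)\le\sum_{\Delta\text{ separating }x\text{ and }y}e^{-s|p-b_\Delta|}.
$$

\item[(F4)] Let $I$ be a compact segment of a leaf $m$ of $\tilde\mu$. On each side of $m$, either a triangle is adjacent to $m$, or $I$ has a one-sided neighbourhood foliated as a product. Consequently $f(I)\subset f(m')$ for all leaves $m'$ close enough to $m$. Also, the image of any compact subset of $\tS$ is covered by the images of finitely many compact segments of leaves of $\tilde\mu$.

\item[(F5)] For $\gamma\in\Gamma\setminus\{1\}$, let $T_\gamma$ be its axis or its fixed set in $T$. Then $|p-\gamma p|=i(\gamma,\lambda)+2\dist(p,T_\gamma)$. If $i(\gamma,\lambda)>0$, the line $T_\gamma$ is dual to the leaves of $\tilde\lambda$ crossing the axis of $\gamma$ in $\tS$. Likewise, for a leaf $m$ of $\tilde\mu$, the line $f(m)$ is dual to the leaves of $\tilde\lambda$ crossing $m$. If $i(\gamma,\lambda)=0$, then $T_\gamma$ is a point, unless the axis of $\gamma$ lifts a closed leaf of $\lambda$. In that case $T_\gamma$ is the segment dual to this lift, whose length is the weight of the leaf.
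\end{enumerate}

We shall also use the fact that, for measured laminations $\lambda,\lambda'$ and $L>0$,
\begin{equation}\label{eq:walsh}
i(\alpha,\lambda')\le L\,i(\alpha,\lambda)\ \text{ for all }\alpha\in\mathcal S
\quad\Longleftrightarrow\quad \lambda'\le L\lambda .
\end{equation}
See \cite[\S6]{wal}, and also \cite[Lemma 7.1]{alps}.

\subsection{Twisting}

Let $X$ be a hyperbolic metric, let $\tilde\alpha$ be a lift of $\alpha\in\mathcal S$, and let $A$ generate its stabilizer. Suppose that a geodesic $l$ crosses $\tilde\alpha$. Its \textbf{twist} $\tw_X(l)$ is the signed distance from the projection of its left endpoint on $\tilde\alpha$ to that of its right endpoint, divided by $\ell_X(\alpha)$.

For two such geodesics $l$ and $m$, let $n(l,m)$ be the number of integers $k$ such that $A^kl$ crosses $m$. These are the integers in an open interval of length $|\tw_X(l)-\tw_X(m)|$. Therefore
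\begin{equation}\label{eq:count}
\big|\,n(l,m)-|\tw_X(l)-\tw_X(m)|\,\big|\le1 .
\end{equation}
The number $n(l,m)$ does not depend on $X$. Note also that the twists of two leaves of one lamination differ by at most $1$.

The projection of $l$ is centred at $l\cap\tilde\alpha$ and has radius $P=|\tw_X(l)|\,\ell_X(\alpha)/2$. The perpendicular to $\tilde\alpha$ at distance $u<P$ from the centre meets $l$ at a height $y$ with $\tanh y=\sinh u/\sinh P$. Thus
\begin{equation}\label{eq:height}
y\le 2e^{u-P}<1\qquad\text{if }u\le P-1 .
\end{equation}

A change of reference metric changes $\tau_\lambda(\alpha)$ by a uniformly bounded amount. Indeed, the lift of a bi-Lipschitz map commutes with $A$, it commutes with projection to $\tilde\alpha$ up to a bounded error, and the length of $\alpha$ is at least the systole. So $\log(2+\tau_\lambda(\alpha))$ changes by a bounded factor. The same holds for $E(\alpha,s\lambda)$, since this number equals $1$ unless $s\,i(\alpha,\lambda)<1$.

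\begin{lemma}\label{le:twist}
Fix $\lambda$ and $\varepsilon>0$. If $\tau_\lambda(\alpha)$ is large enough, then exactly one minimal component of $\lambda$ crosses $\alpha$, the curve $\alpha$ lies in the $\varepsilon$-neighbourhood of that component, and $w_\lambda(\alpha)\lesssim1$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_\lambda(\alpha)$, and let $\ell$ be the length of $\alpha$ in the reference metric. Every leaf crossing $\tilde\alpha$ has $P\ge(\tau-1)\ell/2$, and $\ell$ is bounded below. Apply \eqref{eq:height} with $u\le\ell$. For large $\tau$, the curve $\alpha$ lies in an arbitrarily small neighbourhood of each component which crosses it. Distinct components are a positive distance apart, so there is only one.

Now take a segment of length $2$, perpendicular to $\tilde\alpha$ and centred on it. By \eqref{eq:height}, it meets every leaf which crosses $\tilde\alpha$ within $(\tau-1)\ell/2-1$ of its centre. For large $\tau$, these leaves have measure at least $\tau\, i(\alpha,\lambda)/2=w_\lambda(\alpha)/2$. Segments of length $2$ have uniformly bounded measure.
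\end{proof}

\section{Stretching and the lengths of short curves}

In this section we estimate the lengths of all short curves at all positive times.

\begin{proposition}\label{pr:short}
Along any stretch line with horocyclic lamination $\lambda$, uniformly for $s\ge1$ and $\alpha\in\mathcal S$,
$$
\boxed{\ \hat\ell_s(\alpha)\asymp E(\alpha,s\lambda).\ }
$$
\end{proposition}

\subsection{Computations in a strip}

\begin{lemma}\label{le:cross}
If a path $\sigma$ meets two distinct sides of a triangle $\Delta$, then $|\sigma|_s\ge\frac13e^{-s|f(x)-b_\Delta|}$ for every $x\in\sigma$.
\end{lemma}

\begin{proof}
We may assume $|\sigma|_s\le1$. Take $z\in\sigma$ on a side of $\Delta$. Its $\rho_s$-distance to the corner of the central region on that side is $u=s|f(z)-b_\Delta|\le s|f(x)-b_\Delta|+1$. Its distances to the other two sides are $\arsinh(e^{\pm u})$. Finally, $\arsinh(v/e)\ge v/3$ for $0\le v\le1$.
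\end{proof}

Let $\alpha\in\mathcal S$ be a curve which is not a leaf of $\mu$, with $\tilde\alpha$ and $A$ as above. Since $\mu$ is complete, some leaf $m$ of $\tilde\mu$ crosses $\tilde\alpha$. We work in the strip between $m$ and $Am$. Let $\mathcal D$ be the set of triangles separating these two leaves, and put
$$
a=i(\alpha,\lambda),\qquad J=f(m)\cap f(Am),\qquad W=\text{length of }J,
$$
with $W=0$ if $J$ is empty. We take $X_1$ as the reference metric.

\begin{lemma}\label{le:width}
If $W>0$, then $J\subset T_A$. In all cases,
$$
|W-w_\lambda(\alpha)|\le\big(3+|\tw_{X_1}(m)|\big)\,a .
$$
\end{lemma}

\begin{proof}
Suppose $W>0$. Orient $m$ and $Am$ from the left of $\tilde\alpha$ to its right. The fibres over $J$ contain disjoint arcs joining $m$ to $Am$ in the strip, so the two leaves meet these fibres in the same order. Hence $A^{-1}$ acts on $J$ as a translation of the line $f(m)$. By (F5), $\dist(\cdot,T_A)$ is constant on $J$. On a nondegenerate segment, the distance to a subtree can be constant only if it is zero. So $J\subset T_A$.

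Let $a=0$. What we just proved, together with (F5), gives $W\le\omega_\lambda(\alpha)$. If $\alpha$ is a leaf of $\lambda$, both $f(m)$ and $f(Am)$ contain the segment dual to $\tilde\alpha$. Thus $W=\omega_\lambda(\alpha)=w_\lambda(\alpha)$.

Let $a>0$, and let $V$ be the length of $f(m)\cap T_A$. This is the measure of the set of leaves of $\tilde\lambda$ crossing both $m$ and $\tilde\alpha$. So $V$ is the integral of $n(l,m)$ over a fundamental domain for $\langle A\rangle$ in the set of leaves $l$ crossing $\tilde\alpha$. That domain has measure $a$, and \eqref{eq:count} gives $|n(l,m)-\tau_\lambda(\alpha)|\le2+|\tw_{X_1}(m)|$. By the first assertion, $W=\max\{V-a,0\}$. The inequality follows.
\end{proof}

\begin{lemma}\label{le:below}
For all $s\ge1$ we have $\ell_s(\alpha)\ge\frac1{10}e^{-sW/2}$.
\end{lemma}

\begin{proof}
We may assume $\ell:=\ell_s(\alpha)\le1/10$. Let $\sigma=[x,Ax]$ be the segment of the $\rho_s$-axis of $A$ between $m$ and $Am$. By Lemma \ref{le:cross}, every $\Delta\in\mathcal D$ satisfies
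$$
|f(x)-b_\Delta|\ge r_0:=\frac1s\log\frac1{3\ell}>\frac\ell s .
$$
Take $r$ with $\ell/s<r<r_0$, and let $\Omega\subset T$ be the closed ball of radius $r$ about $f(x)$. It contains $f(\sigma)$. For $z\in\sigma\cap\tilde\mu$, let $m_z$ be the leaf through $z$, and consider the nonempty compact segment $I_z=f(m_z)\cap\Omega$.

The map $z\mapsto I_z$ is locally constant. To see this, apply (F4) to a segment of $m_z$ whose image extends beyond $\Omega$ at both ends.

It also takes the same value at the two ends of each component of $\sigma\setminus\tilde\mu$. Indeed, such a component lies in some $\Delta\in\mathcal D$. The ball $\Omega$ is convex and misses $b_\Delta$, so it meets only one leg of $f(\Delta)$. The images of both sides met by $\sigma$ must then contain this leg.

Therefore $I_z$ is constant. The segment $I_x=I_{Ax}$ has length $2r$ and lies in $J$. Letting $r\to r_0$ gives $W\ge2r_0$, that is, $3\ell\ge e^{-sW/2}$.
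\end{proof}

\begin{lemma}\label{le:above}
Suppose that $\alpha$ crosses no closed leaf of $\lambda$, that $sa\le1$ and that $sW\ge2$. Then $\ell_s(\alpha)\le sa+12|\chi(\Sigma)|\,e^{-sW/2}$.
\end{lemma}

\begin{proof}
We first show that $J\cap\gamma J$ has length at most $a$ whenever $\gamma\notin\langle A\rangle$. Suppose it is longer, and put $B=\gamma A\gamma^{-1}$. Then $T_A\cap T_B$ contains a segment of length greater than $a$. If $a=0$, then by (F5) the elements $A$ and $B$ preserve the same lift of a closed leaf. If $a>0$, one of the elements $A^{-1}B^{\pm1}$ fixes a nondegenerate segment of $T_A$. Since $\alpha$ crosses no closed leaf, (F5) shows that this element is trivial. In both cases $\gamma$ preserves $\tilde\alpha$, so $\gamma\in\langle A\rangle$, a contradiction.

Let $p$ be the midpoint of $J$, and let $\Delta\in\mathcal D$. The fibres over $J$ cross $\Delta$, so $J\subset f(S_\Delta)$, where $S_\Delta$ is the spike between the two sides of $\Delta$ crossed by $\tilde\alpha$. Hence $u_\Delta:=|p-b_\Delta|\ge W/2$.

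Suppose that $\gamma S_\Delta=S_{\Delta'}$ for distinct $\Delta,\Delta'\in\mathcal D$. Then $\gamma\notin\langle A\rangle$, because the strip is a fundamental domain for $\langle A\rangle$. The segments $\gamma J$ and $J$ lie in the leg $f(S_{\Delta'})$, with midpoints at distances $u_\Delta$ and $u_{\Delta'}$ from its vertex. By the first paragraph,
$$
|u_\Delta-u_{\Delta'}|\ge W-a\ge1/s .
$$
Summing a geometric series for each of the $6|\chi(\Sigma)|$ orbits of spikes, we get
$$
\sum_{\Delta\in\mathcal D}e^{-su_\Delta}\le12|\chi(\Sigma)|\,e^{-sW/2}.
$$

Let $x\in m$ and $y\in Am$ be the points over $p$. By (F3), this sum bounds $\rho_s(x,y)$. By (F1), $\rho_s(y,Ax)=s|p-Ap|=sa$. Since $\ell_s(\alpha)\le\rho_s(x,Ax)$, the lemma follows.
\end{proof}

\subsection{The estimate along a stretch line}

\begin{proof}[Proof of Proposition \ref{pr:short}]
Let $\varsigma$ be the systole of $X_1$. Let $a_0$ be the least of $1$, $\varsigma/2$ and the weights of the closed leaves of $\lambda$. Put $a=i(\alpha,\lambda)$. By (F1) and (F5), $\ell_s(\alpha)\ge sa$. So if $sa\ge a_0$, both sides of the estimate lie in $[a_0,1]$.

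Assume $sa<a_0$. Then $\alpha$ crosses no closed leaf of $\lambda$. It is not a leaf of $\mu$, since that would give $a=\ell_1(\alpha)\ge\varsigma$. The preceding lemmas therefore apply. Lemmas \ref{le:below} and \ref{le:above} give
$$
\hat\ell_s(\alpha)\asymp\min\{1,\ sa+e^{-sW/2}\},
$$
the upper bound being trivial when $sW<2$. By Lemma \ref{le:width} and the inequality $sa<1$, it remains only to bound $|\tw_{X_1}(m)|$.

Let $x$ be the point where $m$ crosses the $\rho_1$-axis of $A$, and put $p=f(x)$. Suppose that $|\tw_{X_1}(m)|$ exceeds a suitable constant depending on $\varsigma$. Then \eqref{eq:height}, with $u=2\ell_1(\alpha)$, gives $y\in m$ with $\rho_1(y,A^2x)\le\varsigma/4$. By (F1),
$$
|p-A^2p|\ge\rho_1(x,y)-\varsigma/4\ge2\ell_1(\alpha)-\varsigma/2 .
$$
On the other hand,
$$
|p-A^2p|\le2a+2\dist(p,T_A)=a+|p-Ap|\le a+\ell_1(\alpha).
$$
Hence $a\ge\varsigma/2$, a contradiction.
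\end{proof}

\section{Comparison of lines with equivalent horocyclic laminations}

We now consider a second line $Y_s$, with support $\mu'$ and horocyclic lamination $\lambda'$. Primes denote the objects attached to it. We show that one of the two distances becomes bounded once the second line is given a sufficient head start.

\begin{proposition}\label{pr:shift}
If $\lambda$ and $\lambda'$ are equivalent, there is $K\ge1$ such that
$$
\boxed{\ \sup_{s\ge1}\dT(X_s,Y_{Ks})<\infty .\ }
$$
\end{proposition}

The proof uses two local estimates for a single line. Let $o_\Delta\in\tS$ be the centre of the triangle $\Delta$. For $R>0$, define the \textbf{depth} of a point $x\in\tS$ by
$$
\delta_R(x)=\min\big(\{1\}\cup\{\,|f(x)-b_\Delta|\ :\ \rho_1(x,o_\Delta)\le R\,\}\big).
$$

\begin{lemma}\label{le:up}
For every $D$ there are $R$ and $C$ such that, for all $s\ge1$ and all $x,y\in\tilde\mu$ with $\rho_1(x,y)\le D$,
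$$
\rho_s(x,y)\le C\big(s|f(x)-f(y)|+e^{-s\delta_R(x)}\big).
$$
\end{lemma}

\begin{proof}
By cocompactness, we may assume that $x$ and $y$ lie in a fixed closed $\rho_1$-ball $B$. By (F4), $f(B)$ is covered by the images of $n$ fixed compact segments of leaves of $\tilde\mu$. Let $B'$ be a $\rho_1$-ball containing $B$ and these segments, and let $D'$ be its diameter. Put $R=2D'+2$.

The arc $I=[f(x),f(y)]$ lies in the connected set $f(B)$. Cut it into at most $n$ consecutive arcs, each contained in the image of one of our segments, and lift these arcs to the segments. The lifts have total $\rho_s$-length $s|f(x)-f(y)|$. To get from $x$ to $y$ along them, we need at most $n+1$ jumps. Each jump joins two points $z,z'\in B'\cap\tilde\mu$ lying over the same $p\in I$. It suffices to bound $\rho_s(z,z')$.

Let $\Delta$ separate $z$ and $z'$, and let $z_\Delta$ be the point where the $\rho_1$-segment $[z,z']$ enters it. Then $|f(z_\Delta)-b_\Delta|\le|p-b_\Delta|+D'$. Applying Lemma \ref{le:cross} with $s=1$ to the pieces $[z,z']\cap\Delta$ gives
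$$
\sum_\Delta e^{-|p-b_\Delta|}\le3D'e^{D'} .
$$
If $|p-b_\Delta|\le1$, then $z_\Delta$ is within $\rho_1$-distance $D'+1$ of a corner of the central region of $\Delta$, and so $\rho_1(x,o_\Delta)\le R$. Consequently every $\Delta$ in the sum satisfies
$$
|p-b_\Delta|\ge\delta:=\max\{0,\ \delta_R(x)-|f(x)-f(y)|\}.
$$
By (F3), and since $\delta\le1$,
$$
\rho_s(z,z')\le e^{-(s-1)\delta}\sum_\Delta e^{-|p-b_\Delta|}\le3D'e^{D'+1}e^{-s\delta}.
$$
Finally $e^{-s\delta}\le e^{-s\delta_R(x)}+s|f(x)-f(y)|$, because $u\mapsto e^{-u}$ is $1$-Lipschitz on $[0,\infty)$.
\end{proof}

\begin{lemma}\label{le:low}
For every $R$ there are $R_1$, $M\ge1$ and $\kappa>0$ with the following property. Let $s\ge1$, and let $\sigma$ be a $\rho_s$-geodesic segment through a point $x$, with both endpoints at $\rho_1$-distance at least $R_1$ from $x$. Then
$$
|\sigma|_s\ge\kappa\,e^{-Ms\delta_R(x)} .
$$
\end{lemma}

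\begin{proof}
\emph{Step 1.} There are $\kappa_0>0$ and $M_0$ such that
\begin{equation}\label{eq:crude}
\rho_1(x,y)=3\quad\Longrightarrow\quad\rho_s(x,y)\ge\kappa_0e^{-M_0s}\ \text{ for all }s\ge1 .
\end{equation}
The set of such pairs is compact modulo $\Gamma$, so it suffices to prove this near each pair $(x,y)$. If $f(x)\ne f(y)$, use (F1).

If $f(x)=f(y)$, the $\rho_1$-segment $[x,y]$ does not lie in a leaf of $\tilde\mu$. We claim that it meets the interiors of at least three triangles. Otherwise it lies in one triangle, or in two triangles with a common side. A fibre is connected and meets each triangle in a set of diameter at most $1$, so we would have $\rho_1(x,y)\le2$. Thus some triangle separates a neighbourhood of $x$ from a neighbourhood of $y$, and Lemma \ref{le:cross} gives \eqref{eq:crude} near $(x,y)$.

\emph{Step 2.} Fix a triangle $\Delta_0$, and put $b=b_{\Delta_0}$ and $\Phi=f^{-1}(b)$. We attach an open region $U$ to each edge of $\Phi$.
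\begin{itemize}
\item If the edge joins the central regions of $\Delta_1$ and $\Delta_2$, then $U$ is the region bounded by the four sides of these triangles that the edge does not meet.
\item If the edge is a ray issuing from $\Delta_1$, choose a leaf of $\tilde\mu$ crossing the ray. Then $U$ is the region bounded by this leaf and by the two sides of $\Delta_1$ that the ray does not meet.
\end{itemize}
The leaf in the second case may be chosen arbitrarily far along the ray, so these regions cover $\Phi$. By (F3), each set $\overline U\cap\Phi$ is compact. Each $U$ is convex for every $\rho_s$. All of its boundary leaves, except at most one, are sides of triangles $\Delta\subset\overline U$ with $b_\Delta=b$.

Let $B$ be the closed $\rho_1$-ball of radius $R$ about $o_{\Delta_0}$. Cover $B\cap\Phi$ by finitely many such regions $U_j$. Choose a concentric open ball $B'$, of radius $R_2>R$, containing all the sets $\overline U_j\cap\Phi$. The compact set
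$$
Q=\Big(B\setminus\bigcup_jU_j\Big)\cup\Big(\partial B'\cap\bigcup_j\overline U_j\Big)
$$
misses $\Phi$. So $|f-b|>2\varepsilon$ on $Q$ for some $\varepsilon\in(0,1)$. There are finitely many orbits of triangles. Making the choices equivariantly, we may use one $\varepsilon$ for all $\Delta_0$, and choose $R_1\ge3$ greater than all the numbers $R+R_2$.

\emph{Step 3.} Let $\sigma$ and $x$ be as in the statement. If $\delta_R(x)\ge\varepsilon$, then \eqref{eq:crude} gives the result, with $M\ge M_0/\varepsilon$. If $|\sigma|_s\ge\varepsilon$, there is nothing to prove.

In the remaining case, there is $\Delta_0$ as in Step 2 with $x\in B$ and $\delta_R(x)=|f(x)-b|<\varepsilon$. By (F1), $|f-b|<2\varepsilon$ along $\sigma$, so $\sigma$ misses $Q$. Hence $x$ lies in some $U_j$. Both halves of $\sigma$ reach $\partial B'$, and they do so outside $\overline U_j$. Since $\sigma$ is geodesic, they leave $U_j$ through distinct boundary leaves. One of these is a side of a triangle $\Delta\subset\overline U_j$ with $b_\Delta=b$. The segment $\sigma$ passes through the interior of $\Delta$ and has both endpoints outside it, so it meets two of its sides. Lemma \ref{le:cross} gives $|\sigma|_s\ge\frac13e^{-s\delta_R(x)}$.
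\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:shift}]
Let $L^{-1}\lambda\le\lambda'\le L\lambda$. The trees dual to $\lambda$ and $\lambda'$ are equivariantly $L$-bi-Lipschitz homeomorphic. We identify them as sets. In particular, they have the same branch points.

There is an equivariant map $\phi:\tS\to\tilde\mu'$, not necessarily continuous, which is at bounded distance from the identity and satisfies $f'\circ\phi=f$. To construct it, take a bounded set $\mathcal F$ of representatives for the $\Gamma$-orbits in $\tS$. By (F4), $f(\mathcal F)$ lies in finitely many compact arcs, hence in the image under $f'$ of a compact set. Every point is within $\rho'_1$-distance $1$ of a point of $\tilde\mu'$ in the same fibre of $f'$. So we can define $\phi$ on $\mathcal F$ with bounded image, and extend it equivariantly.

Choose $D$ so that $\rho_1(x,y)\le3$ implies $\rho_1'(\phi x,\phi y)\le D$. Let $R'$ be the radius given by Lemma \ref{le:up} for this $D$ and the second line. By (F2), we can assign equivariantly to each triangle $\Delta'$ of $\tilde\mu'$ a triangle $\Delta$ of $\tilde\mu$ with $b_\Delta=b_{\Delta'}$. The centres of $\Delta$ and $\Delta'$ are a bounded distance apart, since there are finitely many orbits. Hence there is $R$ such that
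$$
\delta_R(x)\le L\,\delta'_{R'}(\phi x)\qquad(x\in\tS).
$$
Let $R_1$ and $M$ be given by Lemma \ref{le:low} for this $R$ and the first line. Put $K=LM$. Lemma \ref{le:up} and (F1) give
\begin{equation}\label{eq:step}
\rho'_{Ks}(\phi x,\phi y)\lesssim\rho_s(x,y)+e^{-Ms\delta_R(x)}\qquad\text{if }\rho_1(x,y)\le3 .
\end{equation}

Fix $s\geq1$ and $\gamma\in\Gamma\setminus\{1\}$. Take a positive ray of the $\rho_s$-axis of $\gamma$, starting at $x_0$. Define $x_{k+1}$ to be the last point of the ray within $\rho_1$-distance $3$ of $x_k$. The points $x_k$ occur in order along the ray, and their mutual $\rho_1$-distances are at least $3$. So a $\rho_1$-ball of radius $R_1$ contains at most $N$ of them, where $N$ depends only on $R_1$.

For $k\ge N$, the segment $[x_{k-N},x_{k+N}]$ therefore contains a segment to which Lemma \ref{le:low} applies at $x_k$. This absorbs the last term of \eqref{eq:step}:
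$$
\rho'_{Ks}(\phi x_k,\phi x_{k+1})\le C\rho_s(x_{k-N},x_{k+N}),
$$
with $C$ independent of $s$, $\gamma$ and $k$. Summing over $N\le k<n$ and using (F1),
$$
\rho'_{Ks}(\phi x_N,\phi x_n)\le2NC\big(\rho_s(x_0,x_n)+3sN\big).
$$
Write $x_n=\gamma^{j_n}y_n$ with $y_n\in[x_0,\gamma x_0]$. Then $j_n\to\infty$, and $\phi x_n=\gamma^{j_n}\phi y_n$ with $\phi y_n$ bounded. Dividing by $j_n$ and letting $n\to\infty$, we obtain $\ell_{Y_{Ks}}(\gamma)\le2NC\,\ell_{X_s}(\gamma)$.
\end{proof}

\section{The distance between two stretch lines}

By Proposition \ref{pr:shift}, the points $X_s$ and $Y_s$ can be reached in bounded time from a common point. We show that the distance between such points is determined by their short curves.

\begin{lemma}\label{le:source}
Let $X,Y,Z\in\mathcal T(\Sigma)$ satisfy $\dT(Z,X)\le D$ and $\dT(Z,Y)\le D$. Put $\Theta=\sup_{\alpha\in\mathcal S}\hat\ell_Y(\alpha)/\hat\ell_X(\alpha)$. Then
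$$
\log\Theta\le\dT(X,Y)\le\log\Theta+C,
$$
where $C$ depends only on $D$ and $\Sigma$.
\end{lemma}

We use the following estimate \cite[Lemma 7.2]{crs}. Let $\mathcal P$ be a pants decomposition whose curves have length at most $B$ in $X$, and let $\gamma\in\mathcal S\setminus\mathcal P$. Then
$$
\ell_X(\gamma)=\sum_{\alpha\in\mathcal P}i(\gamma,\alpha)\Big(2\log\frac1{\ell_X(\alpha)}+\ell_X(\alpha)|\tw_X(\gamma,\alpha)|+O(1)\Big).
$$
Here $\tw_X(\gamma,\alpha)$ is the twist of any chosen lift of $\gamma$ crossing $\tilde\alpha$, and the error depends only on $B$ and $\Sigma$. The collar lemma gives $\sum_\alpha i(\gamma,\alpha)\lesssim\ell_X(\gamma)$. So, with $v_X(\alpha)=1-\log\hat\ell_X(\alpha)$,
\begin{equation}\label{eq:pants}
\ell_X(\gamma)\asymp\sum_{\alpha\in\mathcal P}i(\gamma,\alpha)\big(v_X(\alpha)+\ell_X(\alpha)|\tw_X(\gamma,\alpha)|\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{le:source}]
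Constants in this proof depend only on $D$ and $\Sigma$. The first inequality holds because $\dT\ge0$. Long curves show that $\Theta\ge1$.

By Bers' theorem, $Z$ has a pants decomposition $\mathcal P$ of bounded length. Its length is then bounded in $X$ and $Y$ too. Fix $\alpha\in\mathcal P$. We have
$$
\ell_Y(\alpha)\lesssim\Theta\,\ell_X(\alpha),\qquad v_Z(\alpha)\le v_X(\alpha)+D .
$$
Choose a curve $\beta$ which crosses $\alpha$ once or twice and misses the other curves of $\mathcal P$. After applying a power of the Dehn twist about $\alpha$, we may assume that $\tw_Z(\beta,\alpha)$ is universally bounded \cite[Lemma 3.5]{min}. By \eqref{eq:pants}, $\ell_Z(\beta)\lesssim v_Z(\alpha)\lesssim v_X(\alpha)$. The same bound follows for $\ell_X(\beta)$ and $\ell_Y(\beta)$. Applying \eqref{eq:pants} in $X$ and in $Y$ gives
$$
\ell_X(\alpha)|\tw_X(\beta,\alpha)|\lesssim v_X(\alpha),\qquad
v_Y(\alpha)+\ell_Y(\alpha)|\tw_Y(\beta,\alpha)|\lesssim v_X(\alpha).
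$$

Let $\gamma$ be any curve crossing $\alpha$. Use the same lifts of $\beta$ and $\gamma$ in both metrics. By \eqref{eq:count},
$$
|\tw_Y(\gamma,\alpha)|\le|\tw_X(\gamma,\alpha)|+|\tw_X(\beta,\alpha)|+|\tw_Y(\beta,\alpha)|+2 .
$$
Combining these inequalities, we get
$$
v_Y(\alpha)+\ell_Y(\alpha)|\tw_Y(\gamma,\alpha)|\lesssim\Theta\big(v_X(\alpha)+\ell_X(\alpha)|\tw_X(\gamma,\alpha)|\big).
$$
By \eqref{eq:pants}, $\ell_Y(\gamma)\lesssim\Theta\,\ell_X(\gamma)$ for every $\gamma\notin\mathcal P$. We have already seen this for $\gamma\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Write $g_t=X_s$ and $h_t=Y_s$, with $s=e^t$. Take $K$ from Proposition \ref{pr:shift}, and put $Z=X_{\max\{1,s/K\}}$. Then $\dT(Z,X_s)\le\log K$, and $\dT(Z,Y_s)$ is bounded independently of $s$. Apply Lemma \ref{le:source}, and then Proposition \ref{pr:short} to each line.
\end{proof}

\begin{remark}
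Let $\lambda$ and $\lambda'$ be the same multicurve with positive weights $w_j$ and $w'_j$. For curves $\alpha$ other than the components, both model lengths are bounded below. Theorem C then reads
$$
\dT(g_t,h_t)=\frac{e^t}2\,\max\big\{0,\ \max_j(w_j-w_j')\big\}+O(1).
$$
So the lower bound given by the length asymptotics of \cite{the} is exact up to a bounded error.
\end{remark}

\section{The classification of parallel lines}

We first treat one distance at a time.

\begin{theorem}\label{th:one}
Let $t\mapsto g_t$ and $t\mapsto h_t$ be any stretch lines, with horocyclic laminations $\lambda$ and $\lambda'$. Then $\dT(g_t,h_t)$ is bounded for $t\ge0$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $\lambda$ and $\lambda'$ are equivalent;
\item[(ii)] $\omega_{\lambda'}(\alpha)\ge\omega_\lambda(\alpha)$ for all $\alpha\in\mathcal S$;
\item[(iii)] there is $C>0$ such that, for all $\alpha\in\mathcal S$,
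$$
i(\alpha,\lambda')\ge\Big(1-\frac{C}{\log(2+\tau_\lambda(\alpha))}\Big)\,i(\alpha,\lambda).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Write $g_t=X_s$ and $h_t=Y_s$. For a curve $\alpha$, put
$$
a=i(\alpha,\lambda),\qquad a'=i(\alpha,\lambda'),\qquad\tau=\tau_\lambda(\alpha),\qquad\Lambda=\log(2+\tau).
$$
When $a>0$, put $r=a'/a$. Condition (iii) says that $(1-r)\Lambda\le C$ for all such curves.

\emph{Sufficiency.} By (i) and Theorem C, we must show that $E(\alpha,s\lambda')\lesssim E(\alpha,s\lambda)$. If $a=0$, then $a'=0$, and this follows from (ii).

Let $a>0$. By (i), $r$ is bounded and $\tau_{\lambda'}(\alpha)=\tau$. With $u=sa$ and $v=\tau u/2$,
$$
E(\alpha,s\lambda)=\min\{1,\,u+e^{-v}\},\qquad E(\alpha,s\lambda')=\min\{1,\,ru+e^{-rv}\}.
$$
If $v\le\Lambda$, then $e^{-rv}\le e^Ce^{-v}$. If $v>\Lambda$, then $u>2\Lambda/\tau>e^{-\Lambda}$, and so $e^{-rv}\le e^{-r\Lambda}\le e^Cu$. In both cases we have the required bound.

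\emph{Necessity.} Suppose that $\dT(X_s,Y_s)$ is bounded. By \eqref{eq:limit} and \eqref{eq:walsh}, $\lambda'\le L\lambda$ for some $L\ge1$. In particular every leaf of $\lambda'$ is a leaf of $\lambda$, so $\tau_{\lambda'}\le\tau_\lambda$ and $w_{\lambda'}\le Lw_\lambda$. By Proposition \ref{pr:short},
\begin{equation}\label{eq:E}
E(\alpha,s\lambda')\lesssim E(\alpha,s\lambda)\qquad(s\ge1,\ \alpha\in\mathcal S).
\end{equation}
Taking for $\alpha$ a closed leaf of $\lambda$ and letting $s\to\infty$ gives (ii).

Since $r\ge0$, it suffices to prove (iii) for large $\tau$. By Lemma \ref{le:twist}, we then have $s:=\Lambda/w_\lambda(\alpha)\ge1$. At this time,
$$
E(\alpha,s\lambda)\le\Lambda/\tau+e^{-\Lambda/2}\le2e^{-\Lambda/2}.
$$
Also $w_{\lambda'}(\alpha)\le r\,w_\lambda(\alpha)$, so $E(\alpha,s\lambda')\ge e^{-r\Lambda/2}$. Thus \eqref{eq:E} bounds $(1-r)\Lambda$ from above.

To prove (i), we claim that
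$$
E(\alpha,Ls\lambda)\lesssim E(\alpha,s\lambda')\qquad(s\ge1,\ \alpha\in\mathcal S).
$$
If $a'\ge a/2$, this follows from $w_{\lambda'}\le Lw_\lambda$. If $a'<a/2$, then $\omega_{\lambda'}(\alpha)=0$, and (iii) bounds $\tau$, hence also $\tau_{\lambda'}(\alpha)$. So $E(\alpha,s\lambda')$ is bounded below, and the claim holds again.

Both $\dT(X_s,Y_s)$ and $\dT(X_s,X_{Ls})$ are bounded. By the claim, Proposition \ref{pr:short} and Lemma \ref{le:source} with $Z=X_s$, the distance $\dT(Y_s,X_{Ls})$ is bounded. Now \eqref{eq:limit} and \eqref{eq:walsh} give $\lambda\le L'\lambda'$ for some $L'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A common shift of the two origins does not affect boundedness. Shifting the second origin replaces $\lambda'$ by $c\lambda'$. It therefore suffices to show that both distances are bounded if and only if the stated conditions hold with $c=1$.

Suppose that both are bounded, and apply Theorem \ref{th:one} in both orders. The laminations are equivalent and have the same weights. In the notation above, $|a-a'|\lesssim\max\{a,a'\}/\Lambda$. Equivalence allows us to replace the maximum by the minimum.

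Conversely, since $\Lambda\ge\log2$, the inequality of Theorem A gives $a\asymp a'$. By \eqref{eq:walsh}, the laminations are equivalent, so $\tau_\lambda=\tau_{\lambda'}$. The conditions of Theorem \ref{th:one} then hold in both orders.
\end{proof}

\begin{proof}[Proof of Theorem B]
Parallel lines have equivalent horocyclic laminations. By unique ergodicity, the laminations equivalent to $\lambda$ are the sums $\lambda'=\sum c_j\lambda_j$ with all $c_j>0$. Consider such a sum, and fix $c>0$.

The condition on weights in Theorem A says that $cc_j=1$ for each closed component. The inequality in Theorem A is automatic on any set of curves where $\tau_\lambda$ is bounded. If $\tau_\lambda(\alpha)$ is large, Lemma \ref{le:twist} shows that a single component $\lambda_j$ crosses $\alpha$. The inequality then becomes
$$
|cc_j-1|\,\log\big(2+\tau_{\lambda_j}(\alpha)\big)\le C\min\{cc_j,1\}.
$$
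It holds for some $C$ exactly when $cc_j=1$ for each $j$ such that $\tau_{\lambda_j}$ is unbounded.
\end{proof}

Th\'eret also proved that $\dT(h_{t+c},h_t)\to\infty$ along a cylindrical line, for $c>0$. Applying Theorem \ref{th:one} to $e^c\lambda$ and $\lambda$, we find exactly when this backward distance stays bounded.

\begin{corollary}
Let $t\mapsto h_t$ be a stretch line with horocyclic lamination $\lambda$, and let $c>0$. Then $\dT(h_{t+c},h_t)$ is bounded for $t\ge0$ if and only if $\lambda$ has no closed leaf and $\tau_\lambda$ is bounded on $\mathcal S$.
\end{corollary}

We finish with the examples announced in the introduction.

\begin{proposition}
In every genus there are
\begin{enumerate}
\item[(a)] two parallel stretch lines with distinct directions;
\item[(b)] two non-parallel stretch lines which diverge for no choice of origins.
\end{enumerate}
In both cases the lines may be taken to have the same chain-recurrent support.
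\end{proposition}

\begin{proof}
Let $\alpha$ bound a one-holed torus, and let $\eta$ be a measured lamination of irrational slope $\theta$ in that torus. It is minimal and uniquely ergodic. By Lemma \ref{le:twist}, curves about which $\eta$ has large twisting number lie in the torus. The twisting numbers about curves of the torus are bounded if and only if the continued fraction of $\theta$ has bounded coefficients; see \cite{min2} for this classical correspondence.

Let $\mu$ be a complete minimal lamination; it is chain-recurrent. Both $\alpha+\eta$ and $\alpha+2\eta$ are totally transverse to $\mu$. They are therefore horocyclic laminations of stretch lines with support $\mu$ \cite[\S9]{thu}. By Theorem B, these lines are parallel exactly when $\theta$ has bounded coefficients. This proves (a).

For (b), let $\theta$ have unbounded coefficients, and choose any origins. Name the lines $g_t$ and $h_t$ so that the weight of $\alpha$ for the first is at most its weight for the second. Then $\alpha$ contributes at most $1$ to the supremum in Theorem C.

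Fix a small $\varepsilon>0$. For each curve $\beta\ne\alpha$, let $O_\beta=\{t>0:\ell_{g_t}(\beta)<\varepsilon\}$. If $O_\beta$ is nonempty, Proposition \ref{pr:short} shows that the horocyclic lamination crosses $\beta$ with large twisting number. Hence $O_\beta$ is bounded, by \eqref{eq:limit}. Moreover $\beta$ lies in the torus, by Lemma \ref{le:twist}, since a thin collar of $\alpha$ contains no other closed geodesic. Two distinct such curves intersect, so the collar lemma shows that the sets $O_\beta$ are pairwise disjoint.

Disjoint bounded open sets cannot cover a half-line. There are thus arbitrarily large times at which every curve other than $\alpha$ has $g_t$-length at least $\varepsilon$. By Proposition \ref{pr:short} and Theorem C, $\dT(g_t,h_t)$ is bounded along these times.
\end{proof}

\end{document}
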